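\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathfrak{S}}
\newcommand{\Ld}{\Lambda^\bot}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\data}{\mathscr{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Approximation by group invariant subspaces: a short proof]{A short proof of the approximation theorem for group invariant subspaces}
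\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the semidirect product of a uniform lattice in a second countable LCA group $\RR$ and a finite group of automorphisms. Barbieri, Cabrelli, Hern\'andez and Molter constructed a $\Gamma$-invariant subspace of $L^2(\RR)$, with a prescribed number of generators, that is nearest to a finite set of data. They also computed the error and gave Parseval frame generators. We give a short, self-contained proof of all these statements, which uses neither range functions nor the structure theory of shift-invariant spaces. After rearranging Fourier transforms into matrices, the orbit of a finite family is one matrix field multiplied by a fixed orthonormal basis. Optimality is then a rank count, and the frame property holds because a certain matrix is a partial isometry. The argument also applies to crystallographic groups that do not split.
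\end{abstract}

\maketitle

\section{Introduction}

A shift-invariant space with few generators is a natural model for a class of signals, and one would like the observed signals to select the model. Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM} showed that the best choice, in the least squares sense, comes from a singular value decomposition at each frequency. Extensions to other abelian settings appear in \cite{AT,CMP}; see \cite{CM} for a survey.

For images the model should also respect rotations and reflections, and then the group is no longer abelian. This problem was solved by Barbieri, Cabrelli, Hern\'andez and Molter \cite{BCHM}. Their proof uses three results on shift-invariant spaces, taken from \cite{CP}: Helson's theorem on range functions, the fiberwise formula for orthogonal projections, and the fiberwise characterization of frames. It adds covariance theorems for range functions and for pre-Gramians. A solution is built on a section of the frequency domain and extended covariantly, and the extension is shown to consist of orbits and to remain a frame. Later work such as \cite{Smooth} quotes the result, and we know of no other proof in this generality. In this note we give a proof that needs none of these steps.

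Let $\RR$ be a second countable LCA group, $\Lambda\subset\RR$ a uniform lattice, and $G$ a countable group acting on $\RR$ by continuous automorphisms that map $\Lambda$ onto itself. The group $\Gamma=\Lambda\rtimes G$ acts unitarily on $L^2(\RR)$ by
$$
\pi(k,g)=T_kR_g,\qquad T_kf(x)=f(x-k),\qquad R_gf(x)=f(g^{-1}x).
$$
For $\Phi=(\varphi_1,\dots,\varphi_n)$ in $L^2(\RR)$, let $S_\Gamma(\Phi)$ be the closed span of the functions $\pi(\gamma)\varphi_i$. As in \cite{BCHM}, we assume that the action of $\Ld\rtimes G$ on $\wh\RR$ has a Borel section $\Omega_0$. This forces $G$ to be finite (see Section \ref{sec:prelim}).

We arrange the values of $\wh\varphi_1,\dots,\wh\varphi_n$ on the orbit of $\omega\in\Omega_0$ into a matrix $Z[\Phi](\omega)$ with $n|G|$ columns. All that we need to know about $\Gamma$ is the following.

\begin{TheoA}
The map $Z$ is unitary. There is an orthonormal basis $\{\rho_{i,\gamma}\}$ of the square integrable $n|G|\times|G|$ matrix fields on $\Omega_0$ such that, for every $\Phi$,
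$$
Z[\pi(\gamma)\varphi_i]=Z[\Phi]\,\rho_{i,\gamma},\qquad 1\le i\le n,\ \gamma\in\Gamma .
$$
\end{TheoA}

This is Theorem \ref{theo:basis}, and its proof is a direct computation. For data $\data=(f_1,\dots,f_m)$ in $L^2(\RR)$ and a closed subspace $\V$ with orthogonal projection $\Proj_\V$, set
$$
\E[\V;\data]=\sum_{j=1}^m\|f_j-\Proj_\V f_j\|^2 .
$$
From Theorem A we deduce the main theorem of \cite{BCHM} (Theorems C and 5.2 there).

\begin{TheoB}
For $1\le\kappa\le m$, some family $\Psi$ of $\kappa$ functions minimizes $\E[S_\Gamma(\Phi);\data]$ among all families $\Phi$ of at most $\kappa$ functions, and its $\Gamma$-orbit is a Parseval frame of $S_\Gamma(\Psi)$. The minimum and the family $\Psi$ are given explicitly by the eigenvalues and eigenvectors of the Gramian of $\{R_gf_j\}$.
\end{TheoB}

The formulas are in Theorem \ref{theo:main}. The proof has two steps. By Theorem A, approximants built from $\kappa$ orbits give matrices of rank at most $\kappa|G|$, which bounds the error from below. If $Z[\Psi]$ consists of the leading left singular vectors of $Z[\data]$, then the orbit of $\Psi$ is the image of an orthonormal basis under a partial isometry. This gives the frame property and the exact error at once.

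Several ingredients come from earlier work. The pointwise singular value decomposition is the idea of \cite{ACHM}. Up to a permutation of entries, $Z$ is the map of \cite[Section 4.2]{BCHM}, which is used there to classify invariant spaces but not for approximation. The closest argument is in \cite{SPIE}, for the finite group $\mathbb Z_d\times\mathbb Z_d$ with quarter turns. There too the generators are inverse transforms of singular vectors, but the proof passes through a range function and a version of Helson's projection lemma, and the frame property is left to the reader. Turning a group action into right multiplication is the idea behind the Helson maps of \cite{BHP}, of which Theorem A is a concrete matrix form. Related decompositions are in \cite{Iv} for compact groups and in \cite{Po} for crystallographic groups. Our contribution is the observation that the basis in Theorem A can replace the whole theory of range functions in this problem.

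Section \ref{sec:prelim} fixes the notation and proves two classical facts about matrices. Section \ref{sec:orbits} contains Theorem A and its consequence for frames. Section \ref{sec:approx} contains the proof of Theorem B and some remarks.

\section{Preliminaries}\label{sec:prelim}

Write $\langle\xi,x\rangle$ for the pairing of $\wh\RR$ with $\RR$, and $\Ld$ for the annihilator of $\Lambda$. The dual action is defined by $\langle g^*\xi,x\rangle=\langle\xi,gx\rangle$, so that $(gh)^*=h^*g^*$ and $g^*\Ld=\Ld$. Both actions preserve Haar measure, because they preserve a uniform lattice, and all Borel sections of such a lattice have the same finite positive measure. With $\wh f(\xi)=\int f(x)\ol{\langle\xi,x\rangle}\,dx$ we have
\begin{equation}\label{eq:fourier}
\wh{T_kR_hf}(\xi)=\ol{\langle\xi,k\rangle}\,\wh f(h^*\xi).
\end{equation}

\subsection{Borel sections}
Our standing hypothesis is that there is a Borel set $\Omega_0\subset\wh\RR$ such that, up to null sets,
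\begin{equation}\label{eq:tiling}
\wh\RR=\bigsqcup_{(s,g)\in\Ld\times G}g^*(\Omega_0+s).
\end{equation}
This is the meaning of a Borel section in \cite[(4.1), (4.2)]{BCHM}; see also Remark \ref{rem:section}. Then $\Omega=\bigsqcup_{g\in G}g^*\Omega_0$ is, up to a null set, a section of $\wh\RR/\Ld$. Since $0<|\Omega|<\infty$ and $|\Omega|=|G|\,|\Omega_0|$, the group $G$ is finite.

We normalize the Haar measures so that the Fourier transform is unitary and $|\Omega|=1$. (For another value of $|\Omega|$, multiply the generators below by $|\Omega|^{-1/2}$.) The dual of the compact group $\wh\RR/\Ld$ is $\Lambda$, so the characters $\ol{\langle\,\cdot\,,k\rangle}$, $k\in\Lambda$, form an orthonormal basis of $L^2(\Omega)$.

\subsection{Fundamental operators}
Let $I_n=\{1,\dots,n\}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For countable sets $A$ and $B$, let $\M(A,B)$ be the Hilbert space of measurable fields $X$ of $A\times B$ matrices on $\Omega_0$ with
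$$
\|X\|^2=\int_{\Omega_0}\|X(\omega)\|_2^2\,d\omega<\infty .
$$
Products and adjoints of fields are taken pointwise. The fiber of $f\in L^2(\RR)$ at $\omega$ is $\T[f](\omega)=\{\wh f(\omega+s)\}_{s\in\Ld}$.

\begin{defi}
For $\Phi=(\varphi_1,\dots,\varphi_n)\in L^2(\RR)^n$ and $\omega\in\Omega_0$, let $Z[\Phi](\omega)$ be the matrix whose column of index $(i,g)\in I_n\times G$ is $\T[R_g\varphi_i](\omega)$. That is,
$$
Z[\Phi](\omega)_{s,(i,g)}=\wh{\varphi_i}\big(g^*(\omega+s)\big),\qquad s\in\Ld .
$$
\end{defi}

For a single function the columns are indexed by $G$. Thus $Z[\Phi]$ consists of the blocks $Z[\varphi_1],\dots,Z[\varphi_n]$ placed side by side.

\subsection{Two facts about matrices}
The first fact is the inequality of Schmidt and Eckart--Young \cite{Sch,EY}, and the second is a case of the results of \cite{Az}. We include proofs.

\begin{lem}\label{lem:EY}
Let $F,B$ be linear maps from $\C^n$ to a Hilbert space, and let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of $F^*F$. If $1\le r\le n$ and $\operatorname{rank}B\le r$, then $\|F-B\|_2^2\ge\sum_{p>r}\sigma_p^2$.
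\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\ker B$, and let $t_p=\|Qw_p\|^2$, where the $w_p$ are corresponding orthonormal eigenvectors of $F^*F$. Then $0\le t_p\le1$ and $\sum_pt_p\ge n-r$. We have $\|F-B\|_2^2\ge\|(F-B)Q\|_2^2=\|FQ\|_2^2=\sum_p\sigma_p^2t_p$, and
\[
\sum_{p\le r}\sigma_p^2t_p-\sum_{p>r}\sigma_p^2(1-t_p)\ge\sigma_r^2\Big(\sum_pt_p-(n-r)\Big)\ge0. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:borel}
There is a Borel map that assigns to each Hermitian $n\times n$ matrix $A$ a unitary matrix $W$ such that $W^*AW$ is diagonal with nonincreasing entries.
\end{lem}

\begin{proof}
The unitary group is a compact metric space, so it is the image of the Cantor set $K\subset[0,1]$ under a continuous map $w$. The set of pairs $(A,t)$ for which $w(t)^*Aw(t)$ has the required form is closed, and every $A$ occurs in such a pair. Let $t(A)$ be the least $t$ paired with $A$. Since $K$ is compact, each set $\{A:t(A)\le c\}$ is closed. Hence $A\mapsto w(t(A))$ is Borel.
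\end{proof}

\section{The structure of $\Gamma$-orbits}\label{sec:orbits}

For $i\in I_n$ and $\gamma=(k,h)\in\Gamma$, define $\rho_{i,\gamma}\in\M(I_n\times G,G)$ by
\begin{equation}\label{eq:rho}
\rho_{i,\gamma}(\omega)_{(i,gh),\,g}=\ol{\langle g^*\omega,k\rangle},\qquad g\in G,
\end{equation}
all other entries being zero.

\begin{theo}\label{theo:basis}
For every $n\ge1$ the following hold.
\begin{itemize}
\item[1.] $Z$ is a unitary map from $L^2(\RR)^n$ onto $\M(\Ld,I_n\times G)$.
\item[2.] $Z[\pi(\gamma)\varphi_i]=Z[\Phi]\,\rho_{i,\gamma}$ for all $\Phi\in L^2(\RR)^n$, $i\in I_n$ and $\gamma\in\Gamma$.
\item[3.] $\{\rho_{i,\gamma}:i\in I_n,\ \gamma\in\Gamma\}$ is an orthonormal basis of $\M(I_n\times G,G)$.
\end{itemize}
\end{theo}

\begin{proof}
The entries of $Z[\varphi_i]$ are the restrictions of $\wh{\varphi_i}$ to the pieces of \eqref{eq:tiling}, carried to $\Omega_0$ by measure preserving maps. So 1 follows from Plancherel's theorem.

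Since $g^*s\in\Ld$, formula \eqref{eq:fourier} gives
$$
Z[T_kR_h\varphi_i](\omega)_{s,g}=\ol{\langle g^*\omega,k\rangle}\;\wh{\varphi_i}\big((gh)^*(\omega+s)\big)=\ol{\langle g^*\omega,k\rangle}\;Z[\Phi](\omega)_{s,(i,gh)},
$$
which is 2.

To prove 3, associate with $C\in\M(I_n\times G,G)$ the functions $c_{i,h}$ on $\Omega$ given by
\begin{equation}\label{eq:unfold}
c_{i,h}(g^*\omega)=C(\omega)_{(i,gh),\,g},\qquad \omega\in\Omega_0,\ g\in G .
\end{equation}
Each entry of $C$ is used exactly once, and the sets $g^*\Omega_0$ partition $\Omega$. Hence $C\mapsto(c_{i,h})$ is a unitary map onto $L^2(\Omega)^{I_n\times G}$. It sends $\rho_{i,(k,h)}$ to the vector with the character $\ol{\langle\,\cdot\,,k\rangle}$ in position $(i,h)$ and zero elsewhere. These vectors form an orthonormal basis.
\end{proof}

\begin{prop}\label{prop:frame}
Let $\Psi\in L^2(\RR)^n$, $U=Z[\Psi]$ and $\W=S_\Gamma(\Psi)$. If $U(\omega)^*U(\omega)$ is an orthogonal projection for a.e.\ $\omega\in\Omega_0$, then for every $f\in L^2(\RR)$
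$$
\|\Proj_\W f\|^2=\|U^*Z[f]\|^2=\sum_{i\in I_n}\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)\psi_i\rangle|^2 .
$$
In particular, the orbit of $\Psi$ is a Parseval frame of $\W$.
\end{prop}

\begin{proof}
The operator norm of $U(\omega)$ is at most $1$, so $LC=Z^{-1}[UC]$ defines a bounded operator $L:\M(I_n\times G,G)\to L^2(\RR)$, with adjoint $L^*f=U^*Z[f]$. The operator $L^*L$ is multiplication by $U^*U$, which is an orthogonal projection. Thus $L$ is a partial isometry: its range is closed, and $LL^*$ is the orthogonal projection onto it. By Theorem \ref{theo:basis}, $L$ maps the orthonormal basis $\{\rho_{i,\gamma}\}$ to $\{\pi(\gamma)\psi_i\}$. So the range is $\W$, and
\[
\|\Proj_\W f\|^2=\|L^*f\|^2=\sum_{i,\gamma}|\langle L^*f,\rho_{i,\gamma}\rangle|^2=\sum_{i,\gamma}|\langle f,\pi(\gamma)\psi_i\rangle|^2. \qedhere
\]
\end{proof}

\section{Approximation}\label{sec:approx}

Fix $\data=(f_1,\dots,f_m)$ and put $F=Z[\data]$. The Gramian of $\{R_gf_j\}$ is the matrix
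$$
\G(\omega)_{(i,p),(j,q)}=\big\langle\T[R_qf_j](\omega),\T[R_pf_i](\omega)\big\rangle_{\ell_2(\Ld)},\qquad\text{a.e. }\omega\in\Omega .
$$
On $\Omega_0$ we have $\G=F^*F$. Order $G$ arbitrarily and $I_m\times G$ lexicographically, so that the first $\kappa|G|$ indices are those in $I_\kappa\times G$. For $\omega\in\Omega_0$, let $\sigma_{i,g}(\omega)^2$ be the eigenvalues of $\G(\omega)$ in nonincreasing order, with $\sigma_{i,g}\ge0$. Let $V^{i,g}(\omega)$ be corresponding orthonormal eigenvectors, with components $V^{i,g}_{j,q}(\omega)$. By Lemma \ref{lem:borel} they can be chosen measurably, and any measurable choice will do. Put $\theta_{i,g}=1/\sigma_{i,g}$ where $\sigma_{i,g}\neq0$, and $\theta_{i,g}=0$ elsewhere.

Only in order to state the formula for the generators as in \cite{BCHM}, we extend these functions to $\Omega$. For $\omega\in\Omega_0$ and $h\in G$, set
\begin{equation}\label{eq:ext}
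\sigma_{i,g}(h^*\omega)=\sigma_{i,g}(\omega),\qquad \theta_{i,g}(h^*\omega)=\theta_{i,g}(\omega),\qquad V^{i,g}_{j,q}(h^*\omega)=V^{i,g}_{j,hq}(\omega).
\end{equation}
The substitution $s\mapsto h^*s$ in the sum defining $\G$ gives $\G(h^*\omega)_{(i,p),(j,q)}=\G(\omega)_{(i,hp),(j,hq)}$. So the $\sigma_{i,g}^2$ and $V^{i,g}$ are eigenvalues and orthonormal eigenvectors of $\G$ a.e.\ on $\Omega$.

The \emph{length} of a closed $\Gamma$-invariant subspace is the least size of a family $\Phi$ for which it equals $S_\Gamma(\Phi)$.

\begin{theo}\label{theo:main}
Let $1\le\kappa\le m$. There is a family $\Psi=(\psi_1,\dots,\psi_\kappa)$ in $L^2(\RR)$ with the following properties, where $\W=S_\Gamma(\Psi)$.
\begin{itemize}
\item[1.] $\E[\W;\data]\le\E[\V;\data]$ for every $\Gamma$-invariant subspace $\V$ of length at most $\kappa$, and $\{T_kR_g\psi_i:k\in\Lambda,\ g\in G,\ i\in I_\kappa\}$ is a Parseval frame of $\W$.
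\item[2.] The error $\E[\W;\data]$ equals
$$
\varepsilon_\kappa:=\sum_{i=\kappa+1}^m\sum_{g\in G}\int_{\Omega_0}\sigma_{i,g}(\omega)^2\,d\omega .
$$
\item[3.] For $i\in I_\kappa$ and a.e.\ $\omega\in\Omega$,
\begin{align*}
\T[\psi_i](\omega)&=\sum_{(j,g')\in I_m\times G}C_i^{j,g'}(\omega)\,\T[R_{g'}f_j](\omega),\\
C_i^{j,g'}(\omega)&=\sum_{g\in G}\theta_{i,g}(\omega)\,V^{i,g}_{j,g'}(\omega)\,\chi_{g^*\Omega_0}(\omega).
\end{align*}
\end{itemize}
\end{theo}

\subsection*{Proof of Theorem \ref{theo:main}}
We first show that no competitor has error below $\varepsilon_\kappa$. Let $\V=S_\Gamma(\Phi)$ with $\Phi\in L^2(\RR)^\kappa$, adding zero generators if necessary. Let $v_1,\dots,v_m$ be finite linear combinations of the functions $\pi(\gamma)\varphi_i$, and put $B=Z[(v_1,\dots,v_m)]$. By Theorem \ref{theo:basis}, for a.e.\ $\omega$ each column of $B(\omega)$ is a combination of the $\kappa|G|$ columns of $Z[\Phi](\omega)$. So $\operatorname{rank}B(\omega)\le\kappa|G|$, and Lemma \ref{lem:EY} gives
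$$
\sum_{j=1}^m\|f_j-v_j\|^2=\int_{\Omega_0}\|F(\omega)-B(\omega)\|_2^2\,d\omega\ge\varepsilon_\kappa .
$$
Such combinations are dense in $\V$, hence $\E[\V;\data]\ge\varepsilon_\kappa$.

Next we attain this bound. On $\Omega_0$, let $V$ be the matrix with columns $V^{i,g}$, and let $\Sigma$ and $\Theta$ be the diagonal matrices with entries $\sigma_{i,g}$ and $\theta_{i,g}$, where $(i,g)$ runs over $I_\kappa\times G$. Then $V^*V=I$ and $V^*F^*F=\Sigma^2V^*$. Therefore $U=FV\Theta$ satisfies
\begin{equation}\label{eq:U}
U^*U=\Theta\Sigma^2\Theta,\qquad U^*F=\Theta\Sigma^2V^*=\Sigma V^* .
\end{equation}
The matrix $U^*U$ is diagonal with entries $0$ and $1$. In particular $\|U(\omega)\|_2^2\le\kappa|G|$, so $U\in\M(\Ld,I_\kappa\times G)$ and we may define
\begin{equation}\label{eq:Psi}
\Psi=Z^{-1}[U].
\end{equation}
By Proposition \ref{prop:frame}, the orbit of $\Psi$ is a Parseval frame of $\W=S_\Gamma(\Psi)$, and
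$$
\E[\W;\data]=\sum_{j=1}^m\big(\|f_j\|^2-\|\Proj_\W f_j\|^2\big)=\|F\|^2-\|U^*F\|^2=\int_{\Omega_0}\big(\operatorname{tr}\G-\operatorname{tr}\Sigma^2\big)\,d\omega=\varepsilon_\kappa .
$$
This proves 1 and 2.

Finally, 3 is the identity $Z[\Psi]=FV\Theta$ written entry by entry. For a.e.\ $\omega\in\Omega_0$, its entry of index $(s,(i,g))$ reads
$$
\wh{\psi_i}\big(g^*(\omega+s)\big)=\theta_{i,g}(\omega)\sum_{(j,q)\in I_m\times G}V^{i,g}_{j,q}(\omega)\,\wh{f_j}\big(q^*(\omega+s)\big).
$$
Substituting $q=gg'$ and using \eqref{eq:fourier} and \eqref{eq:ext}, we get
$$
\wh{\psi_i}(g^*\omega+g^*s)=\theta_{i,g}(g^*\omega)\sum_{(j,g')\in I_m\times G}V^{i,g}_{j,g'}(g^*\omega)\,\wh{R_{g'}f_j}(g^*\omega+g^*s).
$$
Since $g^*s$ runs over $\Ld$, this is the formula in 3 on the set $g^*\Omega_0$. \hfill\qed

\medskip

The following remarks are not needed for the proof.

\begin{rem}
As noted in \cite{BCHM}, $\W\subset S_\Gamma(\data)$. To see this here, let $f\perp S_\Gamma(\data)$. By Theorem \ref{theo:basis}, the integrable field $C=F^*Z[f]$ pairs to zero with every $\rho_{j,\gamma}$. So all Fourier coefficients of the functions \eqref{eq:unfold} vanish, and $C=0$. Hence $U^*Z[f]=\Theta V^*C=0$, that is, $f\perp\W$. For $\kappa=m$ the error is zero, so $\W=S_\Gamma(\data)$. Under \eqref{eq:tiling}, this recovers the Parseval generators of \cite[Theorem A]{BCHM}.
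\end{rem}

\begin{rem}\label{rem:section}
The disjointness in \eqref{eq:tiling} is essential, and a mere set of orbit representatives would not do. Let a group $G$ of order two act trivially on $\R$, and take $\Lambda=\mathbb Z$, $\wh{f_1}=\chi_{[0,1)}$, $\wh{f_2}=\chi_{[1,2)}$ and $\kappa=1$. The Gramian has rank $2=\kappa|G|$, so $\varepsilon_\kappa=0$. But the least error is $1$, by Theorem \ref{theo:main} for the trivial group.
\end{rem}

\begin{rem}
The proof also covers a crystallographic group $\Gamma$ in $\R^d$ that does not split. Let $\Lambda$ be its lattice of translations and $G$ its point group. A Dirichlet cell of $\Ld\rtimes G$ satisfies \eqref{eq:tiling}. Choose $t_g$ so that $x\mapsto gx+t_g$ belongs to $\Gamma$, and replace $R_g$ by $\widetilde R_g=T_{t_g}R_g$ in the definitions of $\pi$, $Z$ and $\G$. The entries of $Z$ change by unimodular factors, so $Z$ remains unitary. Moreover,
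$$
\widetilde R_gT_k\widetilde R_h=T_{gk+a(g,h)}\widetilde R_{gh},\qquad a(g,h)=t_g+gt_h-t_{gh}\in\Lambda .
$$
Hence part 2 of Theorem \ref{theo:basis} holds once the entry \eqref{eq:rho} is multiplied by $\ol{\langle\omega,a(g,h)\rangle}$. This factor is unimodular and does not depend on $k$, so part 3 holds as well. Parts 1 and 2 of Theorem \ref{theo:main} used nothing else about $\Gamma$. They therefore hold for every crystallographic group, with the generators \eqref{eq:Psi}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACHM} A. Aldroubi, C. Cabrelli, D. Hardin and U. Molter, \emph{Optimal shift invariant spaces and their Parseval frame generators}, Appl. Comput. Harmon. Anal. 23 (2007), 273--283.

\bibitem{AT} A. Aldroubi and R. Tessera, \emph{On the existence of optimal subspace clustering models}, arXiv:1008.4811.

\bibitem{Az} E. A. Azoff, \emph{Borel measurability in linear algebra}, Proc. Amer. Math. Soc. 42 (1974), 346--350.

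\bibitem{BCHM} D. Barbieri, C. Cabrelli, E. Hern\'andez and U. Molter, \emph{Approximation by group invariant subspaces}, J. Math. Pures Appl. 142 (2020), 76--100; arXiv:1907.08300.

\bibitem{SPIE} D. Barbieri, C. Cabrelli, E. Hern\'andez and U. Molter, \emph{Optimal translational-rotational invariant dictionaries for images}, Proc. SPIE, Wavelets and Sparsity XVIII (2019); arXiv:1909.01887.

\bibitem{Smooth} D. Barbieri, C. Cabrelli, E. Hern\'andez and U. Molter, \emph{Learning optimal smooth invariant subspaces for data approximation}, arXiv:2311.12544.

\bibitem{BHP} D. Barbieri, E. Hern\'andez and V. Paternostro, \emph{Spaces invariant under unitary representations of discrete groups}, arXiv:1811.02993.

\bibitem{CM} C. Cabrelli and U. Molter, \emph{Learning the model from the data}, Rev. Un. Mat. Argentina 66 (2023), 141--152.

\bibitem{CMP} C. Cabrelli, C. A. Mosquera and V. Paternostro, \emph{An approximation problem in multiplicatively invariant spaces}, arXiv:1602.08608.

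\bibitem{CP} C. Cabrelli and V. Paternostro, \emph{Shift-invariant spaces on LCA groups}, J. Funct. Anal. 258 (2010), 2034--2059.

\bibitem{EY} C. Eckart and G. Young, \emph{The approximation of one matrix by another of lower rank}, Psychometrika 1 (1936), 211--218.

\bibitem{Iv} J. W. Iverson, \emph{Frames generated by compact group actions}, arXiv:1509.06802.

\bibitem{Po} T. Potter, \emph{Subspaces of $L^2(\R^n)$ invariant under crystallographic shifts}, thesis, Dalhousie University, 2025; arXiv:2501.02130.

\bibitem{Sch} E. Schmidt, \emph{Zur Theorie der linearen und nichtlinearen Integralgleichungen. I}, Math. Ann. 63 (1907), 433--476.

\end{thebibliography}

\end{document}
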